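\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Simplicity of partial skew group rings\\ over noncommutative rings}
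\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a group $G$ act partially, by ideals with local units, on a ring $R$ which need not be commutative. We characterize simplicity of $R\rtimes_\alpha G$ in terms of $G$-simplicity of $R$ and the centralizer of $R$ in a ring of quotients. For a class of groups that includes the virtually solvable groups of finite rank, we show that the ordinary centralizer already detects simplicity. For FC-hypercentral groups the center does, which extends a theorem of Jespers. In general the ordinary centralizer is not enough: we answer a question of \"Oinert in the negative, with $R$ a principal ideal domain and $G=\Z\wr\Z$. Finally, we determine the finitely generated solvable or linear groups for all of whose sections that question has a positive answer.
\end{abstract}

\section{Introduction}

Partial skew group rings were introduced by Dokuchaev and Exel \cite{DE}, and a basic problem about them is to decide when they are simple. Gon\c{c}alves, \"Oinert and Royer \cite{GOR} solved it for partial actions on a commutative ring $R$ by ideals with local units. In that case simplicity of $R\rtimes_\alpha G$ amounts to $G$-simplicity together with maximal commutativity of $R$. Their theorem has since been carried over to inverse semigroups \cite{BGOR} and groupoids \cite{BGMO}; see also \cite{Ny,St}. Less is known for noncommutative $R$. Jespers \cite{Je} proved that a unital ring graded by a hypercentral group is simple exactly when it is graded simple and its center is a field, and Nystedt and \"Oinert \cite{NO} derived the corresponding criterion for partial skew group rings; see also \cite{Be,Oi1}. For general groups there are outerness conditions which are sufficient but not necessary \cite{Cr,Oi1}. \"Oinert \cite[Question 3]{Oi2} asked whether the natural noncommutative form of maximal commutativity is sufficient:
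\begin{quote}
If a unital strongly graded ring $T$ is graded simple, and the centralizer of its identity component $T_1$ is the center of $T_1$, must $T$ be simple?
\end{quote}
He recorded a positive answer when $T_1$ is simple or commutative, and when the group is hypercentral.

Our aim is to remove commutativity from the theorem of \cite{GOR}. We give a necessary and sufficient condition for simplicity which is valid for every $R$ and every $G$ (Theorem \ref{simple}). It involves the centralizer of $R$ in a ring of quotients, and we then ask when the quotients can be avoided. We prove that Jespers' criterion holds for all FC-hypercentral groups, and that these form the largest quotient-closed class for which it holds (Theorem \ref{center} and Remark \ref{sharp}). For a larger class, containing all polycyclic-by-finite groups and all solvable groups of finite rank, we prove a criterion in terms of the ordinary centralizer (Theorem \ref{centralizer}). This answers \"Oinert's question positively for those groups. In general the answer is negative (Example \ref{pid}). Among finitely generated solvable or linear groups, the answer is positive for all sections precisely when the group is virtually solvable of finite rank (Theorem \ref{dichotomy}).

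Several of our tools are borrowed. The use of a centralizer over a ring of quotients goes back to Kharchenko's X-inner automorphisms and to \cite{FM,MP}. In particular, for global actions on prime rings the results of section \ref{sec2} are essentially due to Montgomery and Passman \cite{MP}. Partial actions were extended to rings of quotients by Ferrero \cite{Fe}. The passage to coarser gradings in section \ref{sec3} is Jespers' idea, and the valuation argument there rests on ideas of Bieri and Groves \cite{BG}. FC-hypercentral groups play a similar role for C*-crossed products in the work of Geffen and Ursu \cite{GU}.

The paper has three further sections. Section \ref{sec2} contains the general criterion, section \ref{sec3} the two criteria which do not involve quotients, and section \ref{sec4} the counterexamples.

Rings are associative and not necessarily unital, and the identity of a group is written $1$. A \emph{partial action} $\alpha$ of $G$ on $R$ consists of ideals $D_g$ and isomorphisms $\alpha_g:D_{g^{-1}}\to D_g$ such that $\alpha_1$ is the identity of $R$, $\alpha_g(D_{g^{-1}}\cap D_h)=D_g\cap D_{gh}$, and $\alpha_{gh}$ extends $\alpha_g\alpha_h$. It is \emph{global} if $D_g=R$ for all $g$. The \emph{partial skew group ring} is $R\rtimes_\alpha G=\bigoplus_g D_g\delta_g$, with product $(a\delta_g)(b\delta_h)=\alpha_g(\alpha_{g^{-1}}(a)b)\delta_{gh}$, and we identify $R$ with $R\delta_1$. A ring has \emph{local units} if each finite subset has an idempotent two-sided identity in the ring. By \cite{DE}, $R\rtimes_\alpha G$ is associative if all $D_g$ have local units, and also if $R$ is semiprime. An ideal $A$ of $R$ is \emph{invariant} if $\alpha_g(A\cap D_{g^{-1}})\subseteq A$ for all $g$, and $R\neq0$ is \emph{$G$-simple} if it has no invariant ideals other than $0$ and $R$.

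For a graded ring $T=\bigoplus_g T_g$ and $F\subseteq G$ we put $T_F=\bigoplus_{g\in F}T_g$. We call $T\ne 0$ \emph{graded simple} if every non-zero homogeneous element generates $T$ as an ideal. Centralizers are denoted by $C_T(X)$ and $C_G(X)$. The elements of $G$ with finitely many conjugates form a normal subgroup $\FC(G)$, and $G$ is \emph{FC-hypercentral} if $\FC(\bar G)\neq1$ for every non-trivial quotient $\bar G$. A \emph{section} is a quotient of a subgroup. A group has \emph{finite rank} if there is a bound on the number of elements needed to generate its finitely generated subgroups.

\section{The extended centralizer, the ideal intersection property and simplicity}\label{sec2}

In this section $\alpha$ is an arbitrary partial action of $G$ on a semiprime ring $R$, and $S=R\rtimes_\alpha G$. We first decide when $R$ has the \emph{ideal intersection property}, that is, when every non-zero ideal of $S$ has non-zero intersection with $R$. In the resulting simplicity criterion, semiprimeness will be automatic.

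Let $Q$ be the maximal right ring of quotients of $R$, let $C$ be its center, and write $A^\perp$ for the annihilator in $R$ of an ideal $A$. We use the following standard facts \cite[Chapter 2]{BMM}.
\begin{itemize}
\item $Q$ is unital and semiprime, and is its own maximal right ring of quotients. For $q\in Q$ the right ideal $\{a\in R:qa\in R\}$ is dense. If $A$ is a dense right ideal, then $qA=0$ implies $q=0$, and every right module map $A\to R$ is left multiplication by an element of $Q$. A two-sided ideal is dense if and only if it is essential, and $A\oplus A^\perp$ is essential for every ideal $A$.
\item $C=C_Q(R)$, and $C$ is von Neumann regular. For $X\subseteq Q$ there is a least idempotent $[X]\in C$ which acts as the identity on $X$, and $qRX=0$ if and only if $q[X]=0$. For ideals $A,B$ of $R$ we have $[A\cap B]=[AB]=[A][B]$, and $[A]Q$ is the maximal right ring of quotients of $A$.
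\end{itemize}

Put $e_g=[D_g]$. By the last fact, $\alpha_g$ extends uniquely to an isomorphism $e_{g^{-1}}Q\to e_gQ$, and the extensions form a partial action on $Q$. Let $\hS=Q\rtimes_\alpha G\supseteq S$, and write $v_g=e_g\delta_g$ and $g(q)=\alpha_g(e_{g^{-1}}q)$. Then
\[
v_gq=g(q)v_g,\qquad qv_g=v_g\,g^{-1}(q),\qquad v_gv_{g^{-1}}=e_g,\qquad v_ge_{g^{-1}}=v_g .
\]
Every element of $\hS$ can be written as $\sum v_gq_g$ with $q_g\in e_{g^{-1}}Q$. Hence, if $s\in\hS$ and $sA=0$ for a dense right ideal $A$ of $R$ or of $Q$, then $s=0$.

\begin{definition}
The \emph{extended centralizer} of $\alpha$ is $E=C_{\hS}(R)$. It is a graded subring of $\hS$ with $E_1=C$. An ideal $J$ of $E$ is \emph{invariant} if $v_gJv_{g^{-1}}\subseteq J$ for all $g\in G$.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $E$ commutes with $Q$, and $v_gEv_{g^{-1}}\subseteq E$. For $z\in E$, the set $\{a\in R:za\in S\}$ is an essential ideal of $R$.
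\item[(b)] Let $A$ be an ideal of $R$, let $F\subseteq G$ be finite and let $f:A\to S_F$ be an $R$-bimodule map. There is a unique $z\in E_F$ with $zA^\perp=0$ and $za=f(a)$ for $a\in A$.
\item[(c)] Every $Q$-bimodule map from a sub-bimodule of $Qv_g$ to $Q$ is left multiplication by an element of $E_{g^{-1}}$.
\item[(d)] Let $u=qv_g\in E$ with $q\in e_gQ$, and put $[u]=[q]$. Then $u$ has an inverse $u^*\in E_{g^{-1}}$ in the ring $[u]E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z\in E$ and $q\in Q$. If $a,qa\in R$, then $zqa=qaz=qza$. Hence $zq=qz$, and the displayed relations give $v_gzv_{g^{-1}}\in E$. The set $\{a:za\in S\}$ is an ideal because $z$ commutes with $R$. If $z=v_gq$, it contains $\{a\in R:qa\in R\}(D_{g^{-1}}\oplus D_{g^{-1}}^\perp)$ and so is essential. The general case follows by intersecting finitely many such ideals.

(b) Extend $f$ by zero on $A^\perp$. Its component of degree $g$ is $a\mapsto v_g\phi_g(a)$ for a right module map $\phi_g:A\oplus A^\perp\to D_{g^{-1}}$. Write $\phi_g(a)=q_ga$ and put $z=\sum v_gq_g$. For $r\in R$ and $a\in A\oplus A^\perp$ we have $rza=f(ra)=zra$, so $z\in E$. Uniqueness holds because $A\oplus A^\perp$ is dense.

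(c) The domain of such a map $\psi$ is $Bv_g$ for an ideal $B\subseteq e_gQ$ of $Q$. The map $b\mapsto\psi(bv_g)v_{g^{-1}}$ is a $Q$-bimodule map. By (b), applied to $Q$, it is left multiplication by some $w\in E_{g^{-1}}$. Then $\psi(bv_g)=\psi(bv_g)e_{g^{-1}}=wbv_g$.

(d) For $a\in Q$, the conditions $au=0$, $aRq=0$ and $a[u]=0$ are equivalent. So (c) applies to $au\mapsto a[u]$ and gives $u^*\in[u]E_{g^{-1}}$ with $u^*u=[u]$. Now $uu^*\in[u]C$ and $(uu^*-1)u=0$, whence $uu^*=[u]$.
\end{proof}

The next two lemmas pass from ideals of $S$ to ideals of $E$ and back. For an ideal $I$ of $S$ put
\[
J(I)=\{z\in E: zA\subseteq I\text{ for some essential ideal }A\text{ of }R\}.
\]

\begin{lemma}\label{down}
Let $I$ be an ideal of $S$ with $I\cap R=0$. Then $J(I)$ is an invariant ideal of $E$ and $J(I)\cap C=0$. If $M$ is a subgroup with $I\cap S_M\neq0$, then there are a finite set $F\subseteq M$ and an element $z_F\in J(I)\cap E_F$ whose component of degree $1$ is a non-zero idempotent. If moreover $\alpha$ is global and $R$ has local units, then $z_F$ commutes with $\delta_g$ for all $g\in C_G(F)$.
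\end{lemma}

\begin{proof}
Let $z,w\in E$, with $zA\subseteq I$ and $wB\subseteq S$ for essential ideals $A$ and $B$. Then $zwAB\subseteq(zA)(wB)\subseteq I$, and likewise $wzBA\subseteq I$. Thus $J(I)$ is an ideal. An element of $J(I)\cap C$ multiplies an essential ideal into $I\cap R=0$, so it is zero. For $d,d'\in D_{g^{-1}}$ and $a\in A$ we have
\[
v_gzv_{g^{-1}}\,\alpha_g(dad')=(v_gd)(za)(d'v_{g^{-1}})\in I .
\]
Hence $v_gzv_{g^{-1}}$ multiplies the essential ideal $\alpha_g(D_{g^{-1}}AD_{g^{-1}})\oplus D_g^\perp$ into $I$, and $J(I)$ is invariant.

Choose $F\subseteq M$ of least cardinality with $I\cap S_F\neq0$. By semiprimeness, $sS_{g^{-1}}\neq0$ whenever $0\ne s\in S_g$, so we may assume that $1\in F$. By minimality, the projection $I\cap S_F\to R$ is injective. Its image is a non-zero ideal $A_0$ of $R$. Applying Lemma \ref{basic}(b) to the inverse map, we obtain $z_F\in J(I)$, and the component of $z_F$ of degree $1$ is $[A_0]$. Under the last hypothesis, conjugation by $\delta_g$ with $g\in C_G(F)$ preserves $I\cap S_F$ and commutes with the projection. By uniqueness it fixes $z_F$.
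\end{proof}

\begin{lemma}\label{up}
Let $J$ be an invariant ideal of $E$ with $J\cap C=0$. Then $J\hS$ is an ideal of $\hS$ and $J\hS\cap Q=0$.
\end{lemma}

\begin{proof}
The first claim holds because $J$ commutes with $Q$ and $v_gz=(v_gzv_{g^{-1}})v_g$ for $z\in J$.

Suppose that $0\neq q=\sum_{i=1}^nz_is_i\in Q$ with $z_i\in J$ and $s_i\in\hS$ homogeneous, and take $n$ minimal over all such $q$. For an operator $\theta(s)=\sum_ja_jsb_j$ with $a_j,b_j\in Q$ we have $\theta(q)=\sum z_i\theta(s_i)$. By minimality, if $\theta(s_i)=0$ for some $i$ then $\theta(q)=0$. Thus, for each $i$, the rule $\theta(s_i)\mapsto\theta(q)$ defines a bimodule map $Qs_iQ\to Q$. By Lemma \ref{basic}(c), $q=w_is_i$ for a homogeneous $w_i\in E$. Then $[q]\le[w_i]$, and so $[q]s_i=w_i^*q$. It follows that $q=zq$, where $z=\sum z_iw_i^*\in J$. Since $z$ commutes with $Q$, the element $(z-1)[q]$ annihilates the essential ideal $QqQ\oplus(1-[q])Q$ of $Q$. Hence $[q]=z[q]\in J\cap C$, a contradiction.
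\end{proof}

\begin{theorem}\label{iip}
Let $\alpha$ be a partial action of a group $G$ on a semiprime ring $R$. Then $R$ has the ideal intersection property in $R\rtimes_\alpha G$ if and only if $J\cap C\neq0$ for every non-zero invariant ideal $J$ of $E$.
\end{theorem}

\begin{proof}
If $I\ne0$ is an ideal with $I\cap R=0$, then Lemma \ref{down} shows that $J(I)$ is a non-zero invariant ideal with $J(I)\cap C=0$. Conversely, let $J\neq0$ be invariant with $J\cap C=0$. The ideal $J\hS\cap S$ of $S$ is non-zero by Lemma \ref{basic}(a), and its intersection with $R$ is zero by Lemma \ref{up}.
\end{proof}

This leads to the simplicity criterion. Its hypotheses are those of \cite{GOR}, with commutativity deleted.

\begin{theorem}\label{simple}
Let $R$ be a ring, $G$ a group and $\alpha$ a partial action of $G$ on $R$ such that each $D_g$ has local units. If $R$ is $G$-simple then it is semiprime, so that $E$ is defined. The ring $R\rtimes_\alpha G$ is simple if and only if
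\begin{enumerate}
\item[(i)] $R$ is $G$-simple, and
\item[(ii)] $J\cap C\neq0$ for every non-zero invariant ideal $J$ of $E$.
\end{enumerate}
If $R$ is unital, (ii) may be replaced by the condition that $0$ and $E$ are the only invariant ideals of $E$.
\end{theorem}

\begin{proof}
The intersection of $D_g$ with the prime radical of $R$ is the prime radical of $D_g$. So the prime radical of $R$ is invariant. It contains no non-zero idempotent, and therefore vanishes when $R$ is $G$-simple.

By \cite[Section 3]{NO}, $S$ is graded simple if and only if $R$ is $G$-simple. Hence $S$ is simple if and only if $R$ is $G$-simple and has the ideal intersection property, and Theorem \ref{iip} applies.

Finally, let $R$ be unital and $G$-simple, and let $J$ be invariant with $J\cap C\neq0$. Then $(J\cap C)Q\cap R$ is a non-zero invariant ideal of $R$, so it contains $1$. Finitely generated ideals of $C$ are generated by idempotents, and it follows that $1\in J$.
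\end{proof}

\begin{remark}
Suppose that $R$ is commutative, so that $Q=C$. The ring $\hS$ acts on $Q$ by $qv_g\cdot x=q\,g(x)$, and $z\in E$ acts as multiplication by $z\cdot1$. Hence $E=C\oplus J$, where $J$ is the invariant ideal of elements acting as zero, and (ii) says that $E=C$. By Lemma \ref{basic}(a) this is equivalent to $C_S(R)=R$. We thus recover the criterion of \cite{GOR}.
\end{remark}

By Lemma \ref{basic}(d), for every maximal ideal $\mathfrak m$ of $C$ the ring $E/\mathfrak mE$ is a twisted group algebra of a subgroup of $G$ over the field $C/\mathfrak m$. So Theorem \ref{simple} reduces simplicity to a question about a family of twisted group algebras. Every twisted group algebra occurs, as the next example shows.

\begin{example}
Let $t$ be a $2$-cocycle on $G$ with values in the multiplicative group of a field $K$. Let $R$ be the ring of $G\times G$ matrices over $K$ with finitely many non-zero entries. Take the monomial matrices $\lambda_g$ of the projective regular representation with $\lambda_g\lambda_h=t(g,h)^{-1}\lambda_{gh}$, and let $g$ act on $R$ by conjugation with $\lambda_g$. Then $E=\bigoplus_gK\lambda_g^{-1}\delta_g\cong K^t[G]$, and all its ideals are invariant. Thus $R\rtimes G$ is simple if and only if $K^t[G]$ is.
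\end{example}

\section{Simplicity criteria in terms of the center and the centralizer}\label{sec3}

We now show that for many groups simplicity can be decided without rings of quotients. The results hold for arbitrary graded rings.

\begin{theorem}\label{center}
Let $T$ be a unital ring graded by an FC-hypercentral group. Then $T$ is simple if and only if it is graded simple and its center is a field.
\end{theorem}

\begin{remark}\label{sharp}
A group which is not FC-hypercentral has a quotient $\bar G\neq1$ with $\FC(\bar G)=1$. The group algebra $\QQ[\bar G]$ is graded simple with center $\QQ$, and it is not simple (compare the free group example in \cite{NO}). So the criterion of Theorem \ref{center} holds for all quotients of $G$ if and only if $G$ is FC-hypercentral.
\end{remark}

Let $\mathcal H$ be the class of groups in which every non-trivial quotient has a non-trivial normal subgroup that is either finite or torsion-free abelian of finite rank. It contains every virtually solvable group of finite rank. Indeed, an infinite group of this kind has a non-trivial abelian normal subgroup, in which the elements of order dividing a given prime form a finite normal subgroup. It also contains the FC-hypercentral groups, by the first paragraph of the proof of Proposition \ref{fc}.

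\begin{theorem}\label{centralizer}
Let $T$ be a unital ring graded by a group in $\mathcal H$. Then $T$ is simple if and only if it is graded simple and no proper ideal of $T$ contains a non-zero element of $C_T(T_1)$. In particular, if $T$ is graded simple and $C_T(T_1)\subseteq T_1$, then $T$ is simple.
\end{theorem}

The proofs rest on two propositions, for which we fix the following setting. The ring $R$ has local units and is $G$-simple under a global action, $p\in R$ is a non-zero idempotent, and $I$ is a proper ideal of $S=R\rtimes G$. Then $I\cap R=0$. Put
\[
J=J(I),\qquad I'=J\hS\cap S .
\]
By Lemmas \ref{down} and \ref{up}, $I'$ is an ideal of $S$ which does not contain $p$. The group $G$ acts on $E$ by $g(z)=\delta_gz\delta_g^{-1}$. If $g$ fixes a homogeneous element $u$, then it fixes $[u]$ and $u^*$. The fixed ring $C^G$ is a field: it is regular, and if $e\ne0$ is a fixed idempotent then $eQ\cap R$ is a non-zero invariant ideal, which forces $e=1$.

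\begin{proposition}\label{fc}
If $I\cap S_{\FC(G)}\neq0$, then $I'$ contains a non-zero central element of $pSp$.
\end{proposition}

\begin{proof}
Take $F\subseteq\FC(G)$ and $z_F$ as in Lemma \ref{down}. The normal closure $M$ of $F$ is finitely generated, and $H=C_G(M)$ is a normal subgroup of finite index. The center $M\cap H$ of $M$ is finitely generated. For suitable $n$, its subgroup $M_0$ of $n$-th powers is free abelian, normal in $G$ and of finite index in $M$.

The finite group $\Gamma=G/H$ acts on the $M$-graded ring $P=(E_M)^H$, and $0\neq z_F\in J\cap P$. It suffices to find a non-zero $z\in J\cap P^\Gamma$. Indeed, such a $z$ is central in $\hS$. The ideals $\{a\in R:za\in S\}$ and $\{a\in R:za=0\}$ are invariant, so they are $R$ and $0$, and $zp$ is the required element.

We use a standard fact from Galois theory.
\begin{quote}
$(*)$ If $\Gamma$ acts on a reduced commutative unital ring $L$ and $L^\Gamma$ is a field, then $L$ is a finite product of finite separable extensions of $L^\Gamma$, permuted transitively by $\Gamma$.
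\end{quote}
(The ring $L$ is integral over $L^\Gamma$ and $\Gamma$ is transitive on its primes. Now apply Artin's theorem to the stabilizer of a factor.)

By $(*)$, $P_1=C^H$ is a finite product of fields, and its primitive idempotents $\eps_i$ are permuted transitively. Each non-zero homogeneous element of $\eps_iP$ is invertible in $\eps_iP$. The subring $Z=P_{M_0}$ is central in $P$, because $P$ commutes with $Q$ and with $\delta_m$ for $m\in M_0$. As $M_0$ is orderable, $\eps_iZ$ is a domain, and $\eps_iP$ is a free $\eps_iZ$-module with a finite basis of homogeneous units. By transitivity, $Z^\Gamma$ is a domain whose non-zero elements are not zero divisors in $P$.

Let $k$ be the fraction field of $Z^\Gamma$, and let $P'$, $Z'$ and $J'$ be the corresponding localizations of $P$, $Z$ and $J\cap P$. By $(*)$, $Z'$ is a finite product of finite separable extensions of $k$. In particular $\dim_kP'<\infty$. Let $\pi:P'\to Z'$ be induced by the projection $P\to P_{M_0}$, and put $\tau=\Tr_{Z'/k}\circ\pi$. This functional is $\Gamma$-invariant. If $u,w$ are homogeneous units of $\eps_iP$ and $uw\in Z$, then $wu=u^*(uw)u=uw$. Hence the form $\tau(ab)$ is symmetric. It is also non-degenerate: for $a\neq0$ there is a homogeneous $u$ with $\pi(au)\neq0$, and the trace form of $Z'$ is non-degenerate.

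Consequently the orthogonal complement $J''$ of $J'$ is a proper $\Gamma$-stable ideal of $P'$. Let $\bar P$ be the quotient of $P'$ by a maximal $\Gamma$-stable ideal containing $J''$. Then $\bar P$ is semisimple, and if $L$ is its center then $L^\Gamma$ is a field. Compose the reduced trace $\bar P\to L$, the trace $L\to L^\Gamma$ and a non-zero $k$-linear map $L^\Gamma\to k$. Both traces are surjective, the second by $(*)$. We obtain a non-zero $\Gamma$-invariant functional on $P'$ which vanishes on $J''$. It has the form $a\mapsto\tau(za)$ for a unique $z\in P'$. This $z$ is non-zero, fixed by $\Gamma$, and orthogonal to $J''$, so it lies in $J'$. Clearing a denominator finishes the proof.
\end{proof}

For an abelian normal subgroup, $J$ need not contain a non-zero fixed element. We shall instead glue together elements of $J$ which have denominators in different ideals of $R$. In order that they agree on overlaps, we need a canonical way of choosing a polynomial from an ideal.

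Let $k$ be a field, $\Lambda$ a free abelian group with ordered basis $\mathbf b=(b_1,\dots,b_r)$, and $\Lambda_j=\langle b_1,\dots,b_j\rangle$. Call a Laurent polynomial \emph{normalized} if its lexicographically least term is $1$. Let $\fc$ be a non-zero ideal of $k[\Lambda]$. For each minimal prime $\fp$ over $\fc\,\bar k[\Lambda]$, take the least $j$ with $\fp\cap\bar k[\Lambda_j]\neq0$. This intersection is a prime of height one, so it has a unique normalized generator $f_\fp$. Put
\[
\Phi_{\mathbf b}(\fc)=\prod_\fp f_\fp .
\]
This normalized polynomial is fixed by $\operatorname{Aut}(\bar k/k)$ and lies in the radical of $\fc\,\bar k[\Lambda]$. Hence $\Phi_{\mathbf b}(\fc)^n\in\fc$ for all sufficiently divisible $n$. The construction commutes with rescaling of the variables. It also commutes with extension of the field $k$, since primes over an algebraically closed field remain prime under field extension.

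\begin{lemma}\label{trop}
Let $K$ be a finitely generated field and $\fa$ a non-zero ideal of $K[\Lambda]$. There is a finitely generated subring $B\subseteq K$ with the following property. For every subgroup $\Lambda'$ of finite index in $\Lambda$ and every ordered basis $\mathbf b$ of $\Lambda'$,
\[
\Phi_{\mathbf b}(\fa\cap K[\Lambda'])^n\in\fa\cap B[\Lambda']
\]
for all sufficiently divisible $n$.
\end{lemma}

\begin{proof}
Write $\Lambda$ additively. For a real valuation $\nu$ of $\bar K$ and $0\ne f=\sum f_mx^m\in\bar K[\Lambda]$, let $\Trop_\nu(f)$ be the set of $w\in\operatorname{Hom}(\Lambda,\mathbb R)$ for which $\min_m(\nu(f_m)+w(m))$ is attained at least twice. For a non-zero prime $\fq$ put $\Trop_\nu(\fq)=\bigcap_{0\ne f\in\fq}\Trop_\nu(f)$. The subscript $0$ refers to the trivial valuation. We use two known results.
\begin{itemize}
\item $\Trop_0(\fq)=\bigcap_{h\in\mathcal T}\Trop_0(h)$ for a finite set $\mathcal T\subseteq\fq$ \cite[Theorem 2.6.6]{MS}.
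\item Tropicalization commutes with monomial maps \cite[Corollary 3.2.13]{MS}. In particular, if $\Lambda''\le\Lambda$ and $\fq\cap\bar K[\Lambda'']$ is generated by $f\neq0$, then each element of $\Trop_\nu(f)$ agrees on $\Lambda''$ with an element of $\Trop_\nu(\fq)$.
\end{itemize}
Choose such a set $\mathcal T$ for each minimal prime $\fq$ over $\fa\bar K[\Lambda]$. Let $B$ be a finitely generated, integrally closed ring with fraction field $K$, over which all non-zero coefficients of the chosen polynomials and their inverses are integral. Such a ring exists because the normalization of a finitely generated domain is finitely generated.

The ideal $\fa\cap K[\Lambda']$ is non-zero, since $K[\Lambda]$ is integral over $K[\Lambda']$. The minimal primes over its extension to $\bar K[\Lambda']$ are among the $\fq\cap\bar K[\Lambda']$. So each factor $f$ of $\Phi_{\mathbf b}(\fa\cap K[\Lambda'])$ is a normalized generator of some $\fq\cap\bar K[\Lambda'']$. As $B$ is an intersection of discrete valuation rings, it suffices to show that $\nu(f_m)\geq0$ for all $m$ whenever $\nu$ is a real valuation of $\bar K$ which is non-negative on $B$.

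For such a $\nu$, the non-zero coefficients of each $h\in\mathcal T$ have value zero. Hence
\[
\Trop_\nu(\fq)\subseteq\bigcap_{h\in\mathcal T}\Trop_\nu(h)=\Trop_0(\fq)\subseteq\Trop_0(f),
\]
and so $\Trop_\nu(f)\subseteq\Trop_0(f)$. Let $U$ be the set of $w$ which are positive on all non-zero exponents of $f$. Since $f$ is normalized, $U$ is a non-empty open convex cone disjoint from $\Trop_0(f)$. The exponent which minimizes $\nu(f_m)+w(m)$ is therefore unique for each $w\in U$, and by connectedness it does not depend on $w$. Far out on a ray of $U$ it is $m=0$. Thus $\nu(f_m)+w(m)\geq\nu(1)=0$ for all $w\in U$, and letting $w\to0$ gives $\nu(f_m)\geq0$.
\end{proof}

\begin{proposition}\label{rank}
Let $M$ be a torsion-free abelian normal subgroup of $G$ of finite rank. If $I\cap S_M\neq0$, then $I'$ contains a non-zero element of $C_{pSp}(pRp)$.
\end{proposition}

\begin{proof}
It suffices to find $z\in J$ with $0\neq zp\in S$. Let $Z=(E_M)^M$. This $M$-graded ring is stable under $G$, and it is commutative because it commutes with $Q$ and with $\delta_m$ for $m\in M$. The ring $Z_1=C^M$ is regular. By Lemma \ref{down}, $J\cap Z$ contains an element $z_F$ whose component of degree $1$ is a non-zero idempotent $e$. By \emph{shrinking} $e$ we mean replacing it by a non-zero idempotent $e'\leq e$ of $Z_1$, and multiplying all elements chosen so far by $e'$.

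\emph{Step 1: a Laurent polynomial ring.} By Lemma \ref{basic}(d) we can shrink $e$ until every homogeneous component of $z_F$ is zero or a unit of $eZ$. Let $M(e)$ be the group of degrees of the homogeneous units of $eZ$, and let $W(e)$ be its span in $\QQ\otimes M$. These can only grow when $e$ shrinks. So we may assume that
\begin{equation}\label{stable}
W(e')=W(e)=:W\quad\text{for all idempotents $e'\in Z_1$ with }0\neq e'\leq e .
\end{equation}
Choose a finitely generated subgroup $\Lambda\le M(e)$ which spans $W$ and contains the support of $z_F$. Choose homogeneous units $u_1,\dots,u_r$ of $eZ$ whose degrees form a basis of $\Lambda$. Then $eZ_\Lambda=eZ_1[u_1^{\pm1},\dots,u_r^{\pm1}]$ and $0\neq z_F\in J\cap eZ_\Lambda$.

\emph{Step 2: a field of definition.} Fix a monomial order. Consider the monomials $\mu$ such that $J\cap eZ_1[u_1,\dots,u_r]$ contains a polynomial with leading term $e\mu$. They form a monomial ideal which can only grow when $e$ shrinks. By Dickson's lemma we may assume that it no longer grows. It then contains the leading monomial of every non-zero polynomial in $J\cap eZ_1[u_1,\dots,u_r]$, because the leading coefficient becomes a unit after shrinking. By the division algorithm, $J\cap eZ_\Lambda$ is a finitely generated ideal.

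Let $B_0\subseteq eZ_1$ be the Noetherian ring generated by $e$ and the coefficients of finitely many generators. Choose $e'\leq e$ non-zero such that the kernel of $B_0\to e'Z_1$ is maximal. Then every non-zero element of $e'B_0$ is a unit of $e'Z_1$, since otherwise a smaller non-zero idempotent would annihilate it. After this last shrinking we have a finitely generated field $K\subseteq eZ_1$ and a non-zero ideal $\fa$ of $K[\Lambda]=K[u_1^{\pm1},\dots,u_r^{\pm1}]$ such that $J\cap eZ_\Lambda=eZ_1\otimes_K\fa$. It follows that
\begin{equation}\label{descent}
J\cap eZ_{\Lambda'}=eZ_1\otimes_K(\fa\cap K[\Lambda'])\quad\text{for every }\Lambda'\le\Lambda .
\end{equation}

\emph{Step 3: denominators.} Take $B$ from Lemma \ref{trop}. By Lemma \ref{basic}(a) there is a non-zero ideal $A\subseteq eQ\cap R$ of $R$ with $wA\subseteq S$ for each $w$ in a finite set of ring generators of $B[\Lambda]$. Since these generators commute with $R$, every element of $B[\Lambda]$ multiplies some power of $A$ into $S$.

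By $G$-simplicity, $p\in g_1(A)+\dots+g_s(A)$ for some $g_i\in G$. Put $\eps_i=g_i(e)$. Some $\eps_ip$ is non-zero, say $\eps_1p\neq0$. Renumber so that the conjugate subspace $g_i(W)$ equals $g_1(W)$ exactly for $i\leq t$. By \eqref{stable}, $\eps_i\eps_j=0$ whenever $i\leq t<j$. The group $\Lambda'=\bigcap_{i\leq t}g_i\Lambda g_i^{-1}$ has finite index in $g_i\Lambda g_i^{-1}$ for each $i\le t$. Fix an ordered basis $\mathbf b$ of $\Lambda'$. By Lemma \ref{trop}, transported by $g_i$, there is a single $n\geq1$ such that
\[
z_i:=\Phi_{\mathbf b}\bigl(g_i(\fa)\cap g_i(K)[\Lambda']\bigr)^n\in J\cap g_i(B[\Lambda])\qquad(1\leq i\leq t).
\]
The component of $z_i$ of degree $1$ is $\eps_i$.

\emph{Step 4: gluing.} We claim that $\eps_jz_i=\eps_iz_j$ for $i,j\leq t$. Both elements lie in $Y=\eps_i\eps_jZ_{\Lambda'}$, a Laurent polynomial ring over the regular ring $Y_1$. So it suffices to compare them in $Y/\mathfrak mY$ for each maximal ideal $\mathfrak m$ of $Y_1$. Let $\fc$ be the image there of $J\cap Y$. By \eqref{descent}, $\fc$ is obtained by field extension from the ideal which defines $z_i$, and also from the ideal which defines $z_j$. The two resulting identifications of $Y/\mathfrak mY$ with $(Y_1/\mathfrak m)[\Lambda']$ differ by a rescaling of the variables. Hence both elements map to $\Phi_{\mathbf b}(\fc)^n$, which proves the claim.

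Now put $z=\sum_{i\leq t}z_i\prod_{j<i}(1-\eps_j)\in J$. Then $z\eps_i=z_i$ for $i\leq t$, and $z\eps_i=0$ for $i>t$. By Step 3 there is an $l$ with $z\,g_i(A)^l\subseteq S$ for all $i$. Since $p=p^{sl}\in\sum_ig_i(A)^l$, we get $zp\in S$. Finally $zp\neq0$, because $\eps_1zp$ has the component $\eps_1p$ in degree $1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{center} and \ref{centralizer}]
The conditions are clearly necessary. Suppose that they hold and that $T$ is not simple, and let $G$ be the grading group. Consider the normal subgroups $N$ for which $T$ is graded simple as a $G/N$-graded ring. Since supports are finite, this family is closed under unions of chains. So it has a maximal member $N$, and $N\neq G$. Passing to the $G/N$-grading preserves the hypotheses, because $C_T(T_N)\subseteq C_T(T_1)$. We may therefore assume that $N=1\neq G$.

Choose a normal subgroup $M\neq1$ which is contained in $\FC(G)$ or, for Theorem \ref{centralizer} only, is torsion-free abelian of finite rank. By maximality, some proper ideal $I_0$ of $T$ contains a non-zero element supported in a coset of $M$.

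We now apply the duality construction of \cite{CM,Qu}. Let $R=\bigoplus_{x,y\in G}T_{x^{-1}y}\,e_{x,y}$, where the $e_{x,y}$ are matrix units, and let $G$ act by $g(ae_{x,y})=ae_{gx,gy}$. The ring $R$ has local units. Put $p=e_{1,1}$ and $S=R\rtimes G$. The maps $a\mapsto ae_{1,g}\delta_g$, for $a\in T_g$, identify $T$ with $pSp$ and $T_1$ with $pRp$.

The ring $R$ is $G$-simple. Indeed, a non-zero invariant ideal contains some $ae_{x,y}\neq0$. Write $1=\sum b_iac_i$ with $b_i\in T_{h_i}$, with $c_i$ homogeneous, and with each summand of degree $1$. The ideal then contains
\[
p=\sum_i(b_ie_{1,h_i})(ae_{h_i,h_ix^{-1}y})(c_ie_{h_ix^{-1}y,1}),
\]
and hence every $e_{g,g}$.

The ideal $I=SI_0S$ is proper, because $pIp=I_0$. It is stable under multiplication by each $\delta_g$, so $I\cap S_M\neq0$. By Proposition \ref{fc} or Proposition \ref{rank}, the proper ideal $pI'p$ of $T$ contains a non-zero element of $C_T(T_1)$, and this element can be taken central if $M\subseteq\FC(G)$. In both theorems this contradicts the hypothesis.
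\end{proof}

\begin{corollary}
Let $\alpha$ be a partial action of $G$ on a ring $R$ such that each $D_g$ has local units. Let $S=R\rtimes_\alpha G$ and let $p\in R$ be a non-zero idempotent.
\begin{enumerate}
\item[(a)] If $G$ is FC-hypercentral, then $S$ is simple if and only if $R$ is $G$-simple and the center of $pSp$ is a field.
\item[(b)] If $G\in\mathcal H$, then $S$ is simple if and only if $R$ is $G$-simple and no proper ideal of $S$ contains a non-zero element of $C_{pSp}(pRp)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $R$ is $G$-simple. Then $S$ is graded simple and $S=SpS$. As $S$ has local units, $I\mapsto pIp$ is a bijection from the ideals of $S$ to those of $pSp$, under which graded ideals correspond. Apply the two theorems to $pSp$.
\end{proof}

\section{\"Oinert's question}\label{sec4}

Theorem \ref{centralizer} answers \"Oinert's question positively for the groups in $\mathcal H$, even for gradings which are not strong. In this section we construct counterexamples for other groups, and obtain the following theorem.

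\begin{theorem}\label{dichotomy}
Let $G$ be a finitely generated group which is virtually solvable or linear over a field. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is virtually solvable of finite rank.
\item[(ii)] For every section $H$ of $G$, every unital graded simple $H$-graded ring $T$ with $C_T(T_1)\subseteq T_1$ is simple.
\item[(iii)] For every section $H$ of $G$ and every global action of $H$ on a unital $H$-simple ring $R$ with $C_{R\rtimes H}(R)\subseteq R$, the ring $R\rtimes H$ is simple.
\end{enumerate}
\end{theorem}

We begin with a counterexample which can be checked directly. It also shows that chain conditions on $R$ do not help.

\begin{example}\label{pid}
\emph{There is an action of $G=\Z\wr\Z$ on a noncommutative principal ideal domain $R$ such that $R$ is $G$-simple, $C_{R\rtimes G}(R)=\QQ$, and $R\rtimes G$ is not simple.}

Let $D$ be the quotient division ring of the $\QQ$-algebra with generators $x_i,y_i$ $(i\in\Z)$, where $x_iy_i=(y_i+1)x_i$ and generators with different indices commute. It is a union of Weyl skew fields, so its center is $\QQ$. For each $i$, it is the quotient ring of a skew polynomial ring in $x_i$ over the division ring generated by the other generators. Let $\nu_i$ be the $x_i$-adic valuation. An element $d\neq0$ involves only finitely many generators, so $\nu(d)=(\nu_i(d))_i$ has finite support. Put
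\[
R=\{d\in D:\nu_i(d)\geq0\text{ for all }i\}.
\]
Every non-zero element of $R$ is a monomial $x^m$ multiplied, on either side, by a unit of $R$. Moreover $\nu(x^m+x^n)=\min(m,n)$. Hence every non-zero one-sided ideal of $R$ is generated by a monomial.

Let $\sigma$ be the automorphism of $D$ which raises all indices by one. Let $G$ be the group of units $x^m\sigma^k$ of $D\rtimes\langle\sigma\rangle$ with $\sum m_i=0$. It is isomorphic to $\Z\wr\Z$, and it acts on $R$ by conjugation. The only monomial fixed by $\sigma$ is $1$, so $R$ is $G$-simple.

Suppose that $0\neq d\delta_g$ centralizes $R$, where $g=x^m\sigma^k$. Then $dx^m\sigma^k$ commutes with all the generators. Since $dx^m$ commutes with almost all $x_i$, we have $k=0$, and so $dx^m\in\QQ$. Thus $-m=\nu(d)\geq0$, and $\sum m_i=0$ forces $m=0$. Hence $C_{R\rtimes G}(R)=\QQ$.

Finally, $r\delta_g\mapsto rg$ is a unital homomorphism $R\rtimes G\to D\rtimes\langle\sigma\rangle$. Its kernel contains $x_1\delta_1-x_0\delta_g$ for $g=x_1x_0^{-1}$, so $R\rtimes G$ is not simple.
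\end{example}

For Theorem \ref{dichotomy} we need a more flexible construction. If $G$ acts on a set $\Omega$ and $F\subseteq G$, let $\Omega_F$ be the set of points moved by some element of $F$.

\begin{proposition}\label{sparse}
Let $G$ act on a set $\Omega$, and let $N\neq1$ be a normal subgroup which acts faithfully. Suppose that, for every finite $F\subseteq N$, finitely many $G$-translates of $\Omega_F$ have empty intersection. Then $G$ acts on a unital $G$-simple $\QQ$-algebra $R$ such that $C_{R\rtimes G}(R)=\QQ$ and $R\rtimes G$ is not simple.
\end{proposition}

\begin{proof}
Let $\QQ[x]$ be the polynomial ring in commuting variables $x_{g,n}$ $(g\in G,\ n\in N)$, and let $L$ be its fraction field. The group $G$ acts faithfully on $L$ by $h(x_{g,n})=x_{hg,hnh^{-1}}$. It normalizes the group $\Theta$ of automorphisms which multiply finitely many variables by integer powers of $2$. Thus $\Gamma=\Theta\rtimes G$ acts faithfully on $L$, and $L^\Theta=\QQ$.

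For $\omega\in\Omega$, let $\fp_\omega$ be the prime ideal generated by the $x_{g,n}$ with $n\omega\neq\omega$. Let $B$ be the localization of $\QQ[x]$ at the complement of $\bigcup_\omega\fp_\omega$. For $n\in N$ put
\[
I_n=\{b\in B: b\in\fp_\omega B\text{ whenever }n\omega\neq\omega\}.
\]
Then $I_1=B$, $x_{1,n}\in I_n$, and $I_n\cap\QQ=0$ for $n\neq1$. The ideals $I_n$ are $\Theta$-stable, and $h(I_n)=I_{hnh^{-1}}$ for $h\in G$. A point moved by $nm$ is moved by $n$ or by $nmn^{-1}$, so $I_n\cdot n(I_m)\subseteq I_{nm}$. Therefore
\[
R=\bigoplus_{\theta\in\Theta,\ n\in N}I_n\,\theta n
\]
is a unital subring of $L\rtimes\Gamma$, and $G$ acts on it by conjugation.

We show that $R$ is $G$-simple. In a non-zero invariant ideal $A$, take an element $r\neq0$ of smallest support in $\Gamma$. If the support contained two elements $\gamma\neq\gamma'$, we could choose $b\in B$ with $\gamma(b)\neq\gamma'(b)$, and $rb-\gamma(b)r$ would be a non-zero element of smaller support. So $r\in I_n\theta n$ for some $\theta$ and $n$. Multiplying on the right by $x_{1,n^{-1}}(\theta n)^{-1}$ and clearing denominators, we find a non-zero polynomial $f\in A$. Let $F$ be the set of those $n$ for which some $x_{g,n}$ occurs in $f$, and choose $h_1,\dots,h_s$ with $\bigcap h_i\Omega_F=\emptyset$. For every $\omega$, some $h_i(f)$ lies outside $\fp_\omega$. Since $\QQ[x]/\fp_\omega$ is a polynomial ring over $\QQ$, the sum $\sum h_i(f)^2$ also lies outside $\fp_\omega$. This sum is thus a unit of $B$, and $A=R$.

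Suppose that $0\neq r\delta_g$ centralizes $R$. Commuting with $B$ shows that $r=cg^{-1}$, where $g\in N$ and $c\in I_{g^{-1}}$. Commuting with $\Theta$ then shows that $c\in\QQ$, and so $g=1$. Hence $C_{R\rtimes G}(R)=\QQ$.

Finally, for $1\neq n\in N$, the non-zero element $(x_{1,n}n)\delta_1-x_{1,n}\delta_n$ lies in the kernel of the unital homomorphism $R\rtimes G\to L\rtimes\Gamma$ given by $r\delta_g\mapsto rg$.
\end{proof}

\begin{proposition}\label{groups}
The hypothesis of Proposition \ref{sparse} can be met for every restricted wreath product $A\wr H$ with $A\neq1$ and $H$ infinite, and for the free group of rank two.
\end{proposition}

\begin{proof}
For $A\wr H$, take the natural action on $\Omega=A\times H$ and let $N$ be the base group. Each $\Omega_F$ lies in $A\times H_0$ for a finite set $H_0\subseteq H$, so it is disjoint from one of its translates.

Now let $G$ be free on $a,b$, and let $N$ be the normal closure of $a$. Let $\Omega$ be a disjoint union of infinitely many copies of $\Z$, called lines, and let $b$ translate each line by one. Every non-trivial element of $N$ is conjugate to a word $w=b^{l_r}a^{k_r}\cdots b^{l_1}a^{k_1}$ with $r\geq1$, in which all exponents except possibly $l_r$ are non-zero. Reserve infinitely many lines for each such word. Choose points $\xi_0,\eta_1,\dots,\eta_r$ on distinct reserved lines and put $\xi_i=b^{l_i}\eta_i$. On the reserved lines, let $a$ act as a product of $r$ disjoint infinite cycles such that $a^{k_i}\xi_{i-1}=\eta_i$ in the $i$-th cycle, with every other point of these cycles on an unused line of its own. Let $a$ fix all remaining points. Then $w\xi_0=\xi_r\neq\xi_0$, so $N$ acts faithfully.

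The group $N$ is generated by the elements $b^jab^{-j}$, each of which moves at most two points of any line. So for finite $F\subseteq N$ there is a $c$ such that $\Omega_F$ has at most $c$ points on each line. Then $\bigcap_{j=0}^cb^j\Omega_F=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Condition (i) passes to sections, so it implies (ii) by Theorem \ref{centralizer}. Clearly (ii) implies (iii). Assume (iii). By Propositions \ref{sparse} and \ref{groups}, $G$ has no free subgroup of rank two and no section $(\Z/\ell\Z)\wr\Z$ with $\ell$ prime. By Tits' theorem \cite{Ti}, a finitely generated linear group without non-abelian free subgroups is virtually solvable. So in either case $G$ has a finitely generated solvable subgroup of finite index. By Kropholler's theorem \cite{Kr}, a finitely generated solvable group with no section $(\Z/\ell\Z)\wr\Z$ is minimax, and in particular has finite rank. This gives (i).
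\end{proof}

\begin{remark}
For groups not covered by Theorem \ref{dichotomy}, Theorem \ref{centralizer} and Proposition \ref{sparse} still give sufficient conditions for a positive and for a negative answer. We do not know a description of all groups for which \"Oinert's question has a positive answer.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGMO} D. Bagio, D. Gon\c{c}alves, P. S. E. Moreira and J. \"Oinert, \emph{The ideal structure of partial skew groupoid rings with applications to topological dynamics and ultragraph algebras}, arXiv:2211.13071.

\bibitem{BMM} K. I. Beidar, W. S. Martindale III and A. V. Mikhalev, \emph{Rings with Generalized Identities}, Marcel Dekker, 1996.

\bibitem{Be} A. D. Bell, \emph{Localization and ideal theory in Noetherian strongly group-graded rings}, J. Algebra 105 (1987), 76--115.

\bibitem{BGOR} V. Beuter, D. Gon\c{c}alves, J. \"Oinert and D. Royer, \emph{Simplicity of skew inverse semigroup rings with applications to Steinberg algebras and topological dynamics}, arXiv:1708.04973.

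\bibitem{BG} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{CM} M. Cohen and S. Montgomery, \emph{Group-graded rings, smash products, and group actions}, Trans. Amer. Math. Soc. 282 (1984).

\bibitem{Cr} K. Crow, \emph{Simple regular skew group rings}, arXiv:math/0303229.

\bibitem{DE} M. Dokuchaev and R. Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. 357 (2005), 1931--1952.

\bibitem{Fe} M. Ferrero, \emph{Partial actions of groups on semiprime rings}, in: Groups, Rings and Group Rings, Chapman \& Hall/CRC, 2006.

\bibitem{FM} J. W. Fisher and S. Montgomery, \emph{Semiprime skew group rings}, J. Algebra 52 (1978), 241--247.

\bibitem{GU} S. Geffen and D. Ursu, \emph{Simplicity of crossed products by FC-hypercentral groups}, arXiv:2304.07852.

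\bibitem{GOR} D. Gon\c{c}alves, J. \"Oinert and D. Royer, \emph{Simplicity of partial skew group rings and maximal commutativity}, arXiv:1306.4648.

\bibitem{Je} E. Jespers, \emph{Simple graded rings}, Comm. Algebra 21 (1993), 2437--2444.

\bibitem{Kr} P. H. Kropholler, \emph{On finitely generated soluble groups with no large wreath product sections}, Proc. London Math. Soc. (3) 49 (1984), 155--169.

\bibitem{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to Tropical Geometry}, Graduate Studies in Mathematics 161, Amer. Math. Soc., 2015.

\bibitem{MP} S. Montgomery and D. S. Passman, \emph{Crossed products over prime rings}, Israel J. Math. 31 (1978), 224--256.

\bibitem{Ny} P. Nystedt, \emph{Simplicity of algebras via epsilon-strong systems}, arXiv:1805.11955.

\bibitem{NO} P. Nystedt and J. \"Oinert, \emph{Simple semigroup graded rings}, arXiv:1308.3459.

\bibitem{Oi1} J. \"Oinert, \emph{Simplicity of skew group rings of abelian groups}, arXiv:1111.7214.

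\bibitem{Oi2} J. \"Oinert, \emph{Bimodules in group graded rings}, arXiv:1608.08619.

\bibitem{Qu} D. Quinn, \emph{Group-graded rings and duality}, Trans. Amer. Math. Soc. 292 (1985).

\bibitem{St} B. Steinberg, \emph{Crossed product rings of ample groupoids}, arXiv:2612.35268.

\bibitem{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
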